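\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{theoremA}{Theorem}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\good}{\mathbf 1_{\mathrm{good}}}
\newcommand{\bad}{\mathbf 1_{\mathrm{bad}}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title[Current fluctuations beyond travelling waves]{Time periodic current fluctuations of diffusive systems: the optimal path need not be a travelling wave}
\author{Claude}
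\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the large deviations of the time averaged current of a diffusive system on a ring. When the constant profile is not optimal, the optimal path is usually taken, after Bodineau and Derrida, to be a travelling wave. We prove that this ansatz is false in general, with or without an external field. For every $k$ we construct smooth transport coefficients for which all nearly optimal paths have more than $k$ humps most of the time, whereas a travelling wave never needs more than one. The phenomenon occurs in finite range gradient lattice gases. We also show that the ansatz can give the wrong critical point for the dynamical phase transition.

\medskip

\noindent {\em Keywords}: large deviations of the current, time periodic Markov chain, macroscopic fluctuation theory, dynamical phase transition, travelling wave.

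\medskip

\noindent{\em AMS 2020 Subject Classification}: 60F10, 60K35, 82C22, 82C26.
\end{abstract}

\maketitle

\section{Introduction}

Markov chains with time periodic rates play two roles in non-equilibrium statistical physics. They model devices operated by an external cycle. They also serve as the auxiliary dynamics that produce a rare event in a system whose own rates do not depend on time. Bertini, Chetrite, Faggionato and Gabrielli \cite{BCFG} computed, for a finite chain, the large deviation cost of any time periodic pair of measure and flow. Their level 2.5 functional is convex, so for a chain with constant rates a periodic fluctuation is never cheaper than its time average. In a system with many particles the measure and the flow are replaced by a density and a current, the cost becomes the action of macroscopic fluctuation theory \cite{MFT,KOV}, and convexity is lost. The cheapest way to sustain an atypical current can then depend on time, and one would like to know what it looks like.

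The additivity principle of Bodineau and Derrida \cite{BD04} assumes a time independent profile. Bertini, De Sole, Gabrielli, Jona-Lasinio and Landim \cite{BDGJL05,BDGJL06} showed that this can fail, a phenomenon known as a dynamical phase transition. For a general diffusive system on a ring, Bodineau and Derrida \cite{BD05} found when the constant profile becomes linearly unstable. They proposed that it is then replaced by a fixed shape moving at a constant velocity. This ansatz reduces the problem to an ordinary differential equation, and it has become the standard way of computing the rate function. It agrees with simulations of the Kipnis--Marchioro--Presutti model \cite{HG} and of the weakly asymmetric exclusion process \cite{EGH}, and it is supported by a Bethe ansatz computation for the latter \cite{Si}; see also \cite{ZM}. For the weakly asymmetric exclusion process, Bertini, Gabrielli and Landim \cite{BGL} proved a variational formula for the rate function in which any stationary time dependence is allowed. To our knowledge, no scalar diffusive system on a ring was known in which this freedom gives more than travelling waves and their mixtures.

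We construct such systems. For every field, every mean density and every $k$ there are smooth coefficients for which the optimum cannot be approached by paths whose profiles have at most $k$ humps (cf.\ Theorem \ref{t1}). This excludes travelling waves, and also pulsating waves and any other ansatz with a bounded number of humps. In the examples the optimum is asymptotically attained by a droplet which drifts around the ring and is filled with fine stripes at rest. The stripes are laid down at the front of the droplet and erased at its rear. A variant shows that a transition can take place while no travelling wave improves on the constant profile (cf.\ Theorem \ref{t2}). Finally, we build gradient lattice gases in which certain currents are exponentially more likely than the ansatz predicts (cf.\ Theorem \ref{t3}). Our mobilities are neither convex nor concave, and the gain is small. We make no claim about the two classical models mentioned above.

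The stripes are a simple laminate, as in the theory of microstructure \cite{BJ}. Oscillating profiles also appear in the vanishing viscosity limit of the same action \cite{BBMN}. A laminate alone is a travelling wave, and so is a droplet alone. The point of the construction is to make both necessary, with different velocities. To bound the cost of an arbitrary path we subtract the time derivative of a functional of the density, as in weak KAM theory \cite{CIPP}. Our functionals are written in a mass coordinate attached to the droplet.

\medskip

\noindent
{\bf Outline of the paper}. Section \ref{s2} sets up the variational problem and Section \ref{s3} contains the statements. In Section \ref{s4} we describe the coefficients and the profiles of low energy. Theorem \ref{t1} is proved in Sections \ref{s5} (upper bound on the cost) and \ref{s6} (lower bound). Section \ref{s7} contains the proofs of Theorem \ref{t2} and Proposition \ref{detect}, and Section \ref{s8} that of Theorem \ref{t3}.

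\section{Diffusive systems and time periodic paths}\label{s2}

Let $\bbT=\bbR/\bbZ$ and $\cS_{T_0}=\bbR/T_0\bbZ$. A diffusive system is specified by a diffusivity $D$, a mobility $\sigma$, a field $E\in\bbR$ and a mean density $m\in(0,1)$. The functions $D,\sigma$ are continuous and positive on $(0,1)$, and $\sigma$ is bounded. We write $\langle\cdot\rangle$ for the average over one period in time.

\begin{definition}
A \emph{path} is a Lipschitz map $(\rho,j):\cS_{T_0}\times\bbT\to(0,1)\times\bbR$, for some $T_0>0$, such that $\partial_t\rho+\partial_xj=0$ and $\int\rho\,dx=m$. Its mean current and its cost are
\begin{equation}\label{cost}
J(\rho,j)=\Big\langle\int j\,dx\Big\rangle\,,\qquad
I(\rho,j)=\Big\langle\int\frac{\big(j+D(\rho)\partial_x\rho-E\sigma(\rho)\big)^2}{4\sigma(\rho)}\,dx\Big\rangle\,.
\end{equation}
A \emph{travelling wave} is a path of the form $\rho=g(x-ct)$, $j=J+c(\rho-m)$, with $c,J\in\bbR$. The \emph{number of humps} of a profile $g$ is the supremum over $r$ of the number of connected components of $\{g>r\}$.
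\end{definition}

The rate function of the current and its Legendre transform are
\[
\Phi(J)=\inf\{I(\rho,j):J(\rho,j)=J\}\,,\qquad
\Lambda(\lambda)=\sup\{\lambda J(\rho,j)-I(\rho,j)\}\,.
\]
We write $\Phi_\tw,\Lambda_\tw$ when only travelling waves are allowed. We write $\Phi_k,\Lambda_k$ when only paths with at most $k$ humps at all times are allowed. Since one can alternate between two waves over long time intervals, the weakest form of the travelling wave ansatz is
\begin{equation}\label{ansatz}
\Lambda=\Lambda_\tw\,.
\end{equation}
The corresponding prediction for $\Phi$ is the convex envelope $\Phi_\tw^{**}$.

Let $f''=D/\sigma$. By the continuity equation, $\int jD\,\partial_x\rho/\sigma\,dx$ is the time derivative of $\int f(\rho)\,dx$. Expanding the square in \eqref{cost} we therefore get
\begin{equation}\label{expand}
I=\Big\langle\int\Big[\frac{j^2+D^2(\partial_x\rho)^2}{4\sigma}+\frac{E^2\sigma}4\Big]dx\Big\rangle-\frac{EJ}2\,.
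\end{equation}
In a travelling wave, replace $g$ by its symmetric decreasing rearrangement and keep $c$ and $J$. Only the gradient term in \eqref{expand} changes. It does not increase, by the P\'olya--Szeg\H o inequality on the circle applied to $\int_m^g D/\sqrt\sigma$. Hence
\begin{equation}\label{chain}
\Lambda_\tw\le\Lambda_1\le\Lambda_2\le\dots\le\Lambda\,.
\end{equation}
The constant profile gives $\Lambda_\tw(\lambda)\ge\sigma(m)\lambda(\lambda+E)$, the value for Gaussian fluctuations.

\section{Main results}\label{s3}

\subsection{Failure of the travelling wave ansatz}

\begin{theoremA}\label{t1}
Let $E\in\bbR$, $m\in(0,1)$ and $k\ge1$. There exist smooth positive functions $D,\sigma$ on $[0,1]$ and numbers $\lambda\in\bbR$, $\theta>0$ with the following property. Every path with $\lambda J-I>\Lambda(\lambda)-\theta$ has more than $k$ humps during a fraction at least $1-\frac1{2k}$ of the time. In particular
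\[
\Lambda(\lambda)>\Lambda_k(\lambda)\ge\Lambda_\tw(\lambda)\,,
\]
and $\Phi<\Phi_k^{**}\le\Phi_\tw^{**}$ on a nonempty open interval of currents.
\end{theoremA}

\begin{remark}\label{stable}
The proof shows that the conclusion is stable. There are $\theta'>0$ and a compact interval $W\subset(0,1)$ such that it holds for all coefficients $D_*,\sigma_*$ with $|D_*-D|+|\sigma_*-\sigma|\le\theta'$ on $W$ and $\sigma_*\le\sigma+\theta'$ on $(0,1)$.
\end{remark}

\subsection{Location of the dynamical phase transition}

\begin{theoremA}\label{t2}
Let $E=0$ and $m\in(0,1)$. There exist smooth positive functions $D,\sigma$ on $[0,1]$ and $\lambda_0>0$ such that
\[
\Lambda_\tw(\lambda)=\sigma(m)\lambda^2\quad\text{for all }|\lambda|\le\lambda_0\,,\qquad\text{but}\qquad\Lambda(\lambda_0)>\sigma(m)\lambda_0^2\,.
\]
\end{theoremA}

The function $\Lambda$ is convex and finite, hence continuous. So the true critical point is strictly smaller than the one given by the ansatz. On the other hand, travelling waves always decide correctly whether there is a transition somewhere. This is elementary, and the role of condition (a) below goes back to \cite{BDGJL06}.

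\begin{proposition}\label{detect}
For every diffusive system the following are equivalent:
\begin{itemize}
\item[(i)] $\Lambda(\lambda)=\sigma(m)\lambda(\lambda+E)$ for all $\lambda$;
\item[(ii)] $\Lambda_\tw(\lambda)=\sigma(m)\lambda(\lambda+E)$ for all $\lambda$;
\item[(iii)] {\rm(a)} $\sigma$ agrees with its concave envelope at $m$, and {\rm(b)} the constant minimizes $\int[D(g)^2(g')^2/\sigma(g)+E^2\sigma(g)]\,dx$ among Lipschitz profiles of mean $m$.
\end{itemize}
\end{proposition}

\subsection{Lattice gases}\label{gas}

Fix smooth positive $D,\sigma$ on $[0,1]$, a function $f$ with $f''=D/\sigma$, and integers $K,n\ge2$. The state space is $\{0,\dots,K\}^{\bbZ/L\bbZ}$. For $\rho\in(0,1)$, let $\nu_\rho$ be the product measure whose marginal is proportional to $\exp\{\phi\, i-Kf(i/K)\}$, $0\le i\le K$. Here $\phi=\phi(\rho)$ is chosen so that the mean is $K\rho$. Set $d_0=\frac12\min D$ and
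\[
A(N)=\int_0^N\Big[D\Big(\frac{s}{nK}\Big)-d_0\Big]ds\,,\qquad N_x=\eta_x+\dots+\eta_{x+n-1}\,.
\]
Two kinds of moves are attached to each site $x$.
\begin{itemize}
\item[(M1)] At rate $2d_0$ the pair $(\eta_x,\eta_{x+1})$ is resampled from $\nu_\rho$ conditioned on its sum. This conditional law does not depend on $\rho$.
\item[(M2)] If $\eta_x\ne\eta_{x+n}$, these two values are exchanged at rate
\[
\frac{A(N_x)-A(N_{x+1})}{n^2(\eta_x-\eta_{x+n})}\,.
\]
\end{itemize}
The rate in (M2) is positive and is invariant under the exchange. Hence all the measures $\nu_\rho$ are reversible. The first move is modelled on \cite{KMP}. The use of environment dependent rates to prescribe the diffusivity of a gradient model is in the spirit of \cite{GLT}.

For a move we denote by $c$ its rate and by $d$ the total signed displacement of the particles. Let $\bbP_L$ be the law of the chain with rates $L^2c\,e^{Ed/2L}$, started from $\nu_m$ conditioned to have $\lfloor KmL\rfloor$ particles. The empirical current $J_{L,T}$ is the sum of the displacements up to time $T$, divided by $KL^2T$. The diffusivity $D_*$ and the mobility $\sigma_*$ of this lattice gas are given in \eqref{transport}.

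\begin{theoremA}\label{t3}
Let $E\in\bbR$, $m\in(0,1)$ and $k\ge1$. There is a lattice gas of the above form whose coefficients $D_*,\sigma_*$ satisfy the conclusion of Theorem \ref{t1}. With $\Phi$ and $\Phi_\tw$ computed from these coefficients,
\begin{equation}\label{micro}
\varliminf_{T\to\infty}\varliminf_{L\to\infty}\frac1{KLT}\log\bbP_L\big(|J_{L,T}-J|<r\big)\ \ge\ -\Phi(J)\ >\ -\Phi_\tw^{**}(J)
\end{equation}
for all $J$ in a nonempty open interval and all $r>0$.
\end{theoremA}

\section{Preliminary results}\label{s4}

\subsection{A normal form}

Let $\alpha=\frac16\min\{m,1-m\}$ and let $\delta,\epsilon>0$, with $\delta$ small. We substitute
\[
\rho=m+\alpha(\hat\rho-6\delta)\,,\quad j=\alpha\hat\jmath\,,\quad D(\rho)=\hat D(\hat\rho)\,,\quad\sigma(\rho)=\epsilon\hat\sigma(\hat\rho)\,,\quad\lambda=\frac{\alpha}{2\epsilon}-\frac E2\,.
\]
Then \eqref{expand} gives
\begin{equation}\label{normal}
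\lambda J-I=\frac{\alpha^2}{4\epsilon}\Big[1-\cL-\frac{\epsilon^2E^2}{\alpha^2}\Big\langle\int\hat\sigma\,dx\Big\rangle\Big]\,,
\end{equation}
where, omitting the hats,
\begin{equation}\label{loss}
\cL=\Big\langle\int\Big[1-\sigma+\frac{(j-\sigma)^2}\sigma+\frac{D^2(\partial_x\rho)^2}\sigma\Big]dx\Big\rangle\,.
\end{equation}
The integrand equals $1-2j+[j^2+D^2(\partial_x\rho)^2]/\sigma$, so it is nonincreasing in $\sigma$.

We use the new variables, without hats, until the end of the proof of Theorem \ref{t2}. Profiles now have mean $6\delta$. They take values in an interval $U\supset[-1,5]$, which is bounded uniformly in $\delta$. The constants in $O(\cdot)$ do not depend on $\delta$, on the coefficients or on the path.

\subsection{The coefficients}

Set $a=\delta^2$, $V_r=[r-\delta^2,r+\delta^2]$ and $V=V_0\cup V_1\cup V_2\cup V_4$. Define
\[
v=7a\,\mathbf 1_{V_1}+9a^2\,\mathbf 1_{V_2\cup V_4}\,,\qquad w=1-\sigma-v\,.
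\]

\medskip\noindent
{\bf Assumptions}. \emph{The lower bounds will use only the following properties:
\begin{itemize}
\item[(A1)] $w\ge-\delta^6$ on $U$, and $w\ge1/2$ on $U\setminus V$;
\item[(A2)] $\int_{V_1}D/\sqrt\sigma\ge\sqrt7\,\delta^2(1-\delta^3)$.
\end{itemize}}
\medskip

Thus the system can conduct well only near the densities $0,1,2,4$, and it cannot cross the density $1$ abruptly. For a Lipschitz profile $\rho$ of mean $6\delta$ let
\[
X(\rho)=\int\Big[v(\rho)+\frac{w(\rho)}2+\frac{D^2(\partial_x\rho)^2}\sigma\Big]dx-28\delta^3\,.
\]
We call $\rho$ \emph{good} if $X(\rho)\le\delta^{7/2}$, and \emph{bad} otherwise. A good profile is a single droplet with two shoulders.

\begin{lemma}\label{droplet}
Assume {\rm(A1)} and {\rm(A2)}, and let $\rho$ be good. Then $\bbT$ splits into consecutive arcs $B,A_+,P,A_-$ such that:
\begin{itemize}
\item[(i)] $\rho\in V_1$ on $A_\pm$, and $|A_\pm|=\delta+O(\delta^{5/4})$;
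\item[(ii)] outside a set of measure $O(\delta^{3/2})$, $\rho\in V_0$ on $B$ and $\rho\in V_2\cup V_4$ on $P$;
\item[(iii)] $\rho>1-\delta^2$ on $P$, $\int_P\rho\,dx=4\delta+O(\delta^{5/4})$, and $|P|\le3\delta$;
\item[(iv)] $\int[v+D^2(\partial_x\rho)^2/\sigma]\,dx\ge28\delta^3+9a^2|P|-O(\delta^{11/2})$.
\end{itemize}
\end{lemma}

\begin{proof}
By (A1) the set $\{\rho\notin V\}$ has measure $O(\delta^3)$. From now on we use only that this measure is $O(\delta^{3/2})$, that $w\ge-\delta^6$, and (A2).

We have $\int[v+D^2(\partial_x\rho)^2/\sigma]\,dx\le29\delta^3$, and hence $|\{\rho\in V_1\}|\le5\delta$. If $\max\rho\le1+\delta^2$, the mean of $\rho$ would be at most $5\delta+O(\delta^{3/2})<6\delta$. So $\rho$ takes values on both sides of $V_1$.

Call \emph{passage} an arc along which $\rho$ goes from one endpoint of $V_1$ to the other through the interior of $V_1$. There are at least two passages. Let $\delta'=\delta(1-\delta^3)$. By (A2) and the Cauchy--Schwarz inequality, a passage of length $\ell$ contributes to the integral in (iv) at least
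\begin{equation}\label{passage}
7a\Big(\ell+\frac{\delta'^2}\ell\Big)=14\delta^3-14\delta^6+7a\,\frac{(\ell-\delta')^2}\ell\,.
\end{equation}
Hence there are exactly two, an upward one $A_+$ and a downward one $A_-$. On the arc $P$ following $A_+$ we have $\rho>1-\delta^2$, and on the remaining arc $B$ we have $\rho<1+\delta^2$. From \eqref{passage} and $X\le\delta^{7/2}$,
\[
\sum_\pm7a\,\frac{(|A_\pm|-\delta')^2}{|A_\pm|}+\int_{B\cup P}v\,dx=O(\delta^{7/2})\,.
\]
Since $|A_\pm|\le5\delta$, this gives (i). It also shows that $\{\rho\in V_1\}\cap(B\cup P)$ has measure $O(\delta^{3/2})$, which gives (ii). Item (iii) follows because the total mass is $6\delta$. Item (iv) follows from \eqref{passage} and (ii).
\end{proof}

\subsection{A mass coordinate}

Let $h$ be a primitive of $\rho$. Since $h(x+1)=h(x)+6\delta$, the function $e^{i\pi h/3\delta}$ is defined on $\bbT$. Set $Z=\int e^{i\pi h/3\delta}dx$. If $Z\ne0$, define $y:\bbT\to\bbR/6\bbZ$ by
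\[
e^{i\pi y(x)/3}=e^{i\pi h(x)/3\delta}\,|Z|/Z\,.
\]
Neither $|Z|$ nor $y$ depends on the choice of $h$, and
\begin{equation}\label{ycoord}
\partial_xy=\rho/\delta\,,\qquad\int e^{i\pi y/3}dx=|Z|\,.
\end{equation}

Suppose that $\rho$ is good. Then $h$ varies by $O(\delta^{3/2})$ on $B$, and $|B|=1-O(\delta)$. Hence $|Z|=1-O(\delta^{1/2})$, and $y=O(\delta^{1/2})$ on $B$. On $A_+\cup P\cup A_-$ we have $\partial_xy\ge1/(2\delta)$. The arcs $A_+,P,A_-$ are mapped onto $[0,1]$, $[1,5]$, $[5,6]$, up to errors $O(\delta^{1/4})$ in the endpoints.

Fix a smooth $\beta:[0,1]\to[0,1]$ which vanishes on $[0,\frac14]$ and equals $1$ on $[\frac12,1]$. For $G$ continuous on $\bbR/6\bbZ$ define
\[
M_G(\rho)=\beta(|Z|)\int G(y(x))\,dx\,,
\]
with $M_G=0$ if $Z=0$. We set $\kappa=\delta^{1/8}$.

\begin{lemma}\label{observable}
Let $G\in C^1(\bbR/6\bbZ)$. Along every path,
\begin{equation}\label{derivative}
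\delta\,\frac d{dt}M_G(\rho)=-\int j\,F_G\,dx\,,
\end{equation}
where $F_G$ depends only on the profile at time $t$, $\int F_G\,dx=0$, and $F_G=O(\|G\|_{C^1})$. If the profile is good and $G'=0$ on $[-\kappa,\kappa]$, then $G'(y)=0$ on $B$ and $F_G=G'(y)+O(\delta\|G\|_{C^1})$.
\end{lemma}

\begin{proof}
Choose $h$ with $\partial_th=-j$. Differentiating the definitions we get
\[
\delta\frac{d|Z|}{dt}=\frac\pi3\int j\sin\frac{\pi y}3\,dx\,,\qquad
\delta\,\partial_ty=-j+\frac1{|Z|}\int j\cos\frac{\pi y}3\,dx\,.
\]
Therefore \eqref{derivative} holds with
\[
F_G=\beta(|Z|)\Big[G'(y)-\frac{\cos(\pi y/3)}{|Z|}\int G'(y)\,dx\Big]-\frac\pi3\beta'(|Z|)\sin\frac{\pi y}3\int G(y)\,dx\,.
\]
This function is $O(\|G\|_{C^1})$, and it has mean zero by \eqref{ycoord}. In the last case of the statement $\beta=1$ and $\beta'=0$. Moreover $G'(y)$ is supported in $\bbT\setminus B$, which has length $O(\delta)$.
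\end{proof}

\section{Proof of Theorem \ref{t1}: upper bound}\label{s5}

\begin{proposition}\label{upper}
For $\delta$ small there are smooth positive $D,\sigma$ on $\overline U$ such that
\begin{equation}\label{reference}
\sigma\le1-v\,,\qquad\sigma=\tfrac14\ \text{ off }V\,,\qquad\int_{V_1}D/\sqrt\sigma\ge\sqrt7\,\delta^2\,,
\end{equation}
and there is a smooth path with $\cL\le28\delta^3+96\delta^5+\delta^6$.
\end{proposition}

\begin{proof}
Let $V_r'=[r-\delta^2/2,r+\delta^2/2]$. Take $\sigma$ smooth with $\frac14\le\sigma\le1-v$, equal to $\frac14$ off $V$ and to $1-v$ on $V_r'$ for $r=0,1,2,4$. Let $\zeta=\delta^7$. Take a smooth $\Gamma\ge0$ supported in $V_1'$ with $\int\Gamma=\sqrt7\delta^2$ and $\int\Gamma^2\le7\delta^2+\zeta$. This is possible because $|V_1'|=\delta^2$. We first compute with the degenerate diffusivity $D=\sqrt\sigma\,\Gamma$.

Let $g:\bbT\to[0,3]$ be a smooth profile made of the following consecutive pieces, joined by four arcs of total length $\zeta$:
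\begin{itemize}
\item an arc on which $g=0$;
\item an arc of length $\delta$ on which $g$ increases linearly across $V_1'$;
\item an arc $P$ on which $g=3$;
\item an arc of length $\delta$ on which $g$ decreases linearly across $V_1'$.
\end{itemize}
We choose $|P|=\frac43\delta+O(\zeta)$ so that $g$ has mean $6\delta$. Let $\psi:\bbT\to[0,1]$ be smooth, supported in $P$, and equal to $1$ on $P$ outside a set of measure $\zeta$. Let $S$ be smooth on $\bbT$, with $|S'|\le1$ everywhere and $|S'|=1$ outside a set of measure $\zeta$. For a large integer $N$ define
\begin{equation}\label{stripes}
\begin{split}
\rho(t,x)&=g(x+at)+N^{-1}\partial_x\big[\psi(x+at)S(Nx)\big]\,,\\
j(t,x)&=1-a\,g(x+at)-aN^{-1}\psi'(x+at)S(Nx)\,.
\end{split}
\end{equation}
This pair solves the continuity equation and has period $1/a$. When $x+at\in P$ we have $|\rho-3|\le1+o(1)$ as $N\to\infty$, so that $D(\rho)=0$ there.

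We now evaluate \eqref{loss}. The gradient term vanishes outside the two ramps, where the slope is $\pm\delta$. It therefore equals $2\delta\int\Gamma^2\le14\delta^3+\zeta$. The remaining part of the integrand is $1-\sigma+(j-\sigma)^2/\sigma$.
\begin{itemize}
\item Where $g=0$ it vanishes.
\item On the ramps $1-\sigma=7a$ and $j-\sigma=6a+O(a\delta^2)$. The contribution is $14\delta^3+72\delta^5+O(\delta^7)$.
\item On $P$, outside a set of measure $2\zeta$, we have $\rho\in\{2,4\}$, $1-\sigma=9a^2$ and $j=1-3a$. The contribution is $\frac43\delta\cdot18a^2+O(\delta^7)=24\delta^5+O(\delta^7)$.
\item On the remaining set, of measure at most $3\zeta$, it is bounded.
\end{itemize}
Thus $\cL\le28\delta^3+96\delta^5+O(\delta^7)$. The path being now fixed, we add to $D$ a sufficiently small positive constant.
\end{proof}

The stripes in \eqref{stripes} imitate the density $3$, at which the system itself conducts badly. They must stay at rest in order to carry the same current at the densities $2$ and $4$, while the droplet moves with velocity $-a$.

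\section{Proof of Theorem \ref{t1}: lower bound and number of humps}\label{s6}

In this section we assume (A1) and (A2). A time is called good or bad according to the profile at that time.

\subsection{The lower bound}

Consider the function on $\bbR/6\bbZ$ which equals $6$ on $(0,1)\cup(5,6)$ and $-3$ on $(1,5)$. It has mean zero. By changing it within distance $2\kappa$ of $\{0,1,5\}$, we obtain a continuous function $\gamma$ which has mean zero, vanishes on $[-\kappa,\kappa]$, and is bounded uniformly in $\delta$. Let $G$ be a primitive of $\gamma$ with $G(0)=0$. We set
\[
H=aF_G\,,\qquad R=\int\frac{(j-\sigma-\sigma H)^2}\sigma\,dx\,.
\]
By Lemma \ref{observable}, $H=O(a)$ and $\langle\int H(j-1)\,dx\rangle=0$. At a good time $H=O(a\delta)$ on $B$ and, outside a set of measure $O(\kappa\delta)$,
\begin{equation}\label{field}
H=6a+O(a\delta)\ \text{ on }A_\pm\,,\qquad H=-3a+O(a\delta)\ \text{ on }P\,.
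\end{equation}

\begin{proposition}\label{lower}
For $\delta$ small, every path satisfies
\[
\cL\ge28\delta^3+96\delta^5-O(\kappa\delta^5)+\langle R\rangle+\tfrac12\langle X\bad\rangle\,.
\]
\end{proposition}

\begin{proof}
We start from the identity
\[
1-\sigma+\frac{(j-\sigma)^2}\sigma=\frac{(j-\sigma-\sigma H)^2}\sigma+2H(j-1)+(1-\sigma)(1+H)^2-H^2\,.
\]
By (A1), $(1-\sigma)(1+H)^2\ge v+2Hv+w/2-\delta^6$. Hence
\[
\cL\ge28\delta^3+\langle R+X+Y\rangle-\delta^6\,,\qquad Y=\int(2Hv-H^2)\,dx\,.
\]
We always have $Y=O(\delta^4)$. At a bad time $X>\delta^{7/2}$, so that $X+Y\ge X/2+96\delta^5$.

At a good time, Lemma \ref{droplet} gives $v=7a$ on $A_\pm$ and $\int_{B\cup P}v\,dx=O(a\delta^{3/2})$. Together with \eqref{field} this yields
\[
Y=a^2\big[(84-36)\,2\delta-9|P|\big]+O(\kappa\delta^5)\,.
\]
By Lemma \ref{droplet}(iv), $X\ge9a^2|P|-O(\delta^{11/2})$. The terms containing $|P|$ cancel, and $X+Y\ge96\delta^5-O(\kappa\delta^5)$.
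\end{proof}

In particular, for the coefficients of Proposition \ref{upper} the path \eqref{stripes} is optimal up to $o(\delta^5)$.

\subsection{Nearly optimal paths oscillate}

\begin{proposition}\label{humps}
For each $k\ge1$ there are $c_k,\delta_k>0$ such that the following holds for $\delta<\delta_k$ and all coefficients satisfying {\rm(A1)} and {\rm(A2)}. Every path with $\cL\le28\delta^3+(96+c_k)\delta^5$ has more than $k$ humps during a fraction at least $1-\frac1{2k}$ of the time.
\end{proposition}

\begin{proof}
Consider any sequence $\delta\to0$, with associated coefficients and paths such that $\cL\le28\delta^3+96\delta^5+o(\delta^5)$. It is enough to show that the fraction of time with more than $k$ humps tends to one. By Proposition \ref{lower},
\begin{equation}\label{small}
\langle R\rangle=o(\delta^5)\,,\qquad\langle X\bad\rangle=o(\delta^5)\,,\qquad\langle\bad\rangle=o(\delta^{3/2})\,.
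\end{equation}
At good times $\int w\,dx=O(\delta^{7/2})$ by Lemma \ref{droplet}(iv). At all times $\int w\,dx\le2X+56\delta^3$. Since $|w|\le w+2\delta^6$, it follows that
\begin{equation}\label{smallw}
\Big\langle\int|w|\,dx\Big\rangle=o(\delta^3)\,.
\end{equation}

\smallskip
$\bullet$ \emph{A transport equation.} Let $b=1$ on $(0,1]$ and $b=3$ on $(1,5)$. We claim that there is a function $e(t)\ge0$, with $\langle e\rangle=o(\delta^2)$, such that
\begin{equation}\label{transp}
\Big|\frac d{dt}M_G-\delta\,\good\int b(y)G'(y)\,dx\Big|\le\|G\|_{C^1}\,e(t)
\end{equation}
for all $G\in C^1$ supported in $[\kappa,5-\kappa]$.

We may assume $\|G\|_{C^1}\le1$. Since $F_G$ has mean zero, we can replace $j$ in \eqref{derivative} by
\[
j-1=(j-\sigma-\sigma H)-w(1+H)+\big[H-v(1+H)\big]\,.
\]
We integrate the three terms against $F_G$.

The $L^2$ norm of $F_G$ is $O(\sqrt\delta)$ at good times and $O(1)$ at bad times. So the first term gives $O(\sqrt{\delta R}+\bad\sqrt R)$. Its time average is $o(\delta^3)$, by \eqref{small} and the Cauchy--Schwarz inequality. The second term gives $O(\int|w|\,dx)$, which is controlled by \eqref{smallw}. At bad times the third term gives $O(\delta^2)$, and $\delta^2\langle\bad\rangle=o(\delta^3)$.

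At good times the square bracket is $O(a)$ and has $L^1$ norm $O(a\delta)$. Outside a set of measure $O(\kappa\delta)$, it equals $-a+O(a\delta)$ on $A_+$ and $-3a+O(a\delta)$ on $P$. By Lemma \ref{observable}, the third term then gives $-a\int b(y)G'(y)\,dx+O(\kappa\delta^3)$. Dividing by $-\delta$ we obtain \eqref{transp}.

\smallskip
$\bullet$ \emph{The local density inside the droplet.} Fix $\varphi\in C^1$, with $\varphi\ge0$ and $\int\varphi=1$, supported in a compact subinterval of $(1,5)$ of length less than $3$. We claim that
\begin{equation}\label{third}
\Big\langle\good\,\Big|\frac1\delta\int\varphi(y(x))\,dx-\frac13\Big|\Big\rangle\longrightarrow0\,.
\end{equation}
The idea is to carry $\varphi$ back to the shoulder $A_+$, where the density is known.

Let $\tau(y)=\int_0^ydz/b(z)$. We can write $\varphi(y)=\xi(\tau(y)-s_0)$, with $s_0>0$ and $\xi\in C^1$ compactly supported in $(0,1)$. Note that $\int\xi=1/3$. Let $\tau_\delta$ be increasing and $C^1$, with $\tau_\delta'=O(1)$, and equal to $\tau$ outside $[1-\kappa,1+\kappa]$. For $s\in[0,s_0]$ set $G_s(y)=\xi(\tau_\delta(y)-s)$ on $(0,5)$, and $G_s=0$ elsewhere.

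For $\delta$ small we have $G_0=\xi$ and $G_{s_0}=\varphi$. The functions $G_s$ are bounded in $C^1$ and are supported in a fixed compact subset of $(0,5)$. Moreover, $(\partial_s+b\,\partial_y)G_s$ is bounded and vanishes unless $|y-1|\le\kappa$. At a good time this last condition restricts $x$ to a set of measure $O(\kappa\delta)$.

Let $Q_t(s)=\delta^{-1}M_{G_s}(\rho(t+s/\delta))$. By \eqref{transp} and the chain rule,
\[
|Q_t'(s)|=O\big(\kappa+\delta^{-1}\bad(t+s/\delta)+\delta^{-2}e(t+s/\delta)\big)\,.
\]
Integrating in $s$ and averaging in $t$, we get $\langle|Q_t(s_0)-Q_t(0)|\rangle\to0$.

If $t$ is good, then $\xi(y)$ is supported in $A_+$, where $\delta\,\partial_xy=1+O(\delta^2)$. Hence $Q_t(0)=\frac13+O(\delta^2)$. If $t$ is bad, then $Q_t(0)=O(1/\delta)$. By \eqref{small} we conclude that $\langle|Q_t(s_0)-\frac13|\rangle\to0$, which implies \eqref{third}.

\smallskip
$\bullet$ \emph{Conclusion.} At a good time let $p_r=\delta^{-1}\int\varphi(y)\mathbf 1_{V_r}(\rho)\,dx$. By \eqref{ycoord}, $\delta^{-1}\int\varphi(y)\rho\,dx=\int\varphi=1$. Lemma \ref{droplet}(ii) then gives $2p_2+4p_4=1+o(1)$. By \eqref{third}, $p_2+p_4=\frac13+o(1)$ outside a vanishing fraction of the time. At such times $p_2$ and $p_4$ are both $\frac16+o(1)$. Therefore the set $\{\varphi(y)>0\}$ contains a point with $\rho<3$ and a point with $\rho>3$.

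We apply this to $2k+2$ functions $\varphi$ supported in disjoint intervals. Since $y$ is increasing on $P$, these intervals correspond to disjoint arcs. Choosing in these arcs alternately a high point and a low point, we see that $\{\rho>3\}$ has at least $k+1$ components.
\end{proof}

\subsection{End of the proof}

Fix $\delta<\delta_k$ so small that Proposition \ref{upper} applies and $4\delta\le c_k$. Take the coefficients and the path of that proposition. By \eqref{reference}, Assumptions (A1) and (A2) hold with a margin. After a perturbation as in Remark \ref{stable} they still hold, and the same path has $\cL\le28\delta^3+96\delta^5+2\delta^6$.

Choose $\epsilon$ such that $2\epsilon^2E^2/\alpha^2\le\delta^6$, and set $\theta=\alpha^2\delta^6/4\epsilon$. By \eqref{normal}, a path with $\lambda J-I>\Lambda(\lambda)-\theta$ has $\cL\le28\delta^3+96\delta^5+4\delta^6$. Hence Proposition \ref{humps} applies to it. This proves the first statement and shows that $\Lambda_k(\lambda)\le\Lambda(\lambda)-\theta$.

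Finally, take a path with $\lambda J-I>\Lambda_k(\lambda)$ and add small constants to its current. For $J$ in an open interval we get
\[
\Phi(J)<\lambda J-\Lambda_k(\lambda)\le\Phi_k^{**}(J)\,.
\]
The rearrangement leading to \eqref{chain} also gives $\Phi_k\le\Phi_\tw$. \qed

\section{Proofs of Theorem \ref{t2} and Proposition \ref{detect}}\label{s7}

\subsection{Proof of Theorem \ref{t2}}

We use the normal form with $E=0$ and $\epsilon=1$, and we set $\lambda_0=\alpha/2$. Let
\[
\omega=28\delta^3+\big(96+\tfrac1{18}\big)\delta^5\,,\qquad l(\rho)=\omega+6a(\rho-6\delta)\,.
\]
Start from the coefficients of Proposition \ref{upper}. Increase $\sigma$ smoothly inside $V_{6\delta}$, in such a way that $1-\sigma\ge l$ there, with equality at $6\delta$. This does not increase $\cL$, so the path \eqref{stripes} has $\cL<\omega$. The constant path with $j=\sigma(6\delta)$ has $\cL=\omega$. We show that, for $\delta$ small, no travelling wave has $\cL<\omega$.

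Suppose that one does. Since $l<0$ on $V_0$ and $l<7a$ on $V_1$, we have $1-\sigma\ge l$ at all densities up to $1+\delta^2$. As $l(\rho)$ has mean $\omega$, the wave must exceed $1+\delta^2$. It then has two passages, and \eqref{passage} gives $\int w\,dx=O(\delta^5)$. Now $w\ge0$ everywhere and $w\ge\delta^3$ off $V$. Hence $\{\rho\notin V\}$ has measure $O(\delta^2)$, and $X\le\cL-28\delta^3=O(\delta^5)$. The proof of Lemma \ref{droplet} therefore applies to the profile.

The current of a travelling wave is an affine function of the density, say $j=1-a(q_0+q\rho)$. The quantity $1-\sigma+(j-\sigma)^2/\sigma$ is nonincreasing in $\sigma$, and $\sigma\le1-v$. So it is at least $v+(j-1+v)^2$. By Lemma \ref{droplet}(iv),
\begin{equation}\label{twbound}
\cL\ge28\delta^3+9a^2|P|+a^2\int(q_0+q\rho-v/a)^2dx-O(\delta^{11/2})\,.
\end{equation}
The integral is thus $O(\delta)$. Hence $q_0+q\rho=O(\sqrt\delta)$ for some $\rho\in V_0$, and $q_0+q\rho=O(1)$ for some $\rho\in V_1$. It follows that $q=O(1)$ and $q_0=O(\sqrt\delta)$.

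Let $\delta\ell_2$ and $\delta\ell_4$ be the measures of $\{\rho\in V_2\}$ and $\{\rho\in V_4\}$. Then $2\ell_2+4\ell_4=4+o(1)$, and \eqref{twbound} gives
\[
\frac{\cL-28\delta^3}{\delta^5}\ge2(7-q)^2+\ell_2(9+4q^2)+\ell_4(9+16q^2)-o(1)\,.
\]
The right hand side is affine in $(\ell_2,\ell_4)$, so we need only consider the extreme points $(2,0)$ and $(0,1)$. They give
\[
\min_q\big[2(7-q)^2+8q^2+18\big]=96+\tfrac25\,,\qquad\min_q\big[2(7-q)^2+16q^2+9\big]=96+\tfrac19\,.
\]
This contradicts $\cL<\omega$.

In the original variables we have proved that $\Lambda_\tw(\lambda_0)=\sigma(m)\lambda_0^2<\Lambda(\lambda_0)$. Multiplying the current by $\lambda$ in \eqref{expand}, we have for $\lambda\ne0$
\[
\frac{\Lambda_\tw(\lambda)}{\lambda^2}=\sup\int\Big[j-\frac{j^2}{4\sigma(g)}-\frac{D(g)^2(g')^2}{4\lambda^2\sigma(g)}\Big]dx\,,
\]
where $g$ has mean $m$ and $j$ is an affine function of $g$. This quantity is nondecreasing in $|\lambda|$ and is at least $\sigma(m)$. It therefore equals $\sigma(m)$ for $0<|\lambda|\le\lambda_0$. Clearly $\Lambda_\tw(0)=0$. \qed

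\subsection{Proof of Proposition \ref{detect}}

Clearly (i) implies (ii). Set $z=\lambda+E/2$, so that $\lambda(\lambda+E)=z^2-E^2/4$.

Assume (ii). Condition (b) follows from \eqref{expand} with $z=0$ and $j=0$. If (a) fails, there are $r_1<m<r_2$ such that the affine function $l$ interpolating $\sigma$ at $r_1,r_2$ satisfies $l(m)>\sigma(m)$. Take a profile $g$ of mean $m$, with values in $[r_1,r_2]$, and equal to $r_1$ or $r_2$ outside a small set. Take $j=2z\,l(g)$. Then $\lambda J-I=c\,z^2-c'$, with constants $c>\sigma(m)$ and $c'$. This contradicts (ii) for large $z$.

Assume (iii). Since $zj-j^2/4\sigma\le z^2\sigma$, we have
\[
\Lambda(\lambda)\le\sup_g\int\Big[\Big(z^2-\frac{E^2}4\Big)\sigma(g)-\frac{D(g)^2(g')^2}{4\sigma(g)}\Big]dx\,.
\]
By (a), the constant profile maximizes $\int z^2\sigma(g)\,dx$. By (b), it maximizes the remaining part. This gives (i). \qed

\section{Proof of Theorem \ref{t3}}\label{s8}

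\subsection{The transport coefficients}

Let $\sum^x$ denote the sum over the moves attached to $x$. The model is gradient:
\begin{equation}\label{gradient}
{\textstyle\sum^x}c\,d=g_x-g_{x+1}\,,\qquad g_x=d_0\eta_x+A(N_x)/n\,.
\end{equation}
Indeed, (M1) gives each of the two sites half of their sum on average, and (M2) has displacement $n(\eta_x-\eta_{x+n})$. Set $s_x=\frac12\sum^xc\,d^2$ and
\begin{equation}\label{transport}
D_*(\rho)=\frac1K\frac{d}{d\rho}\nu_\rho(g_0)\,,\qquad\sigma_*(\rho)=\frac{\nu_\rho(s_0)}K\,,\qquad\chi(\rho)=\frac{\Var(\eta_0)}K=\frac1{\phi'(\rho)}\,.
\end{equation}
Here variances and covariances refer to $\nu_\rho$. By exchangeability,
\[
\nu_\rho(s_0)=d_0\Var(\eta_0)+\Cov(A(N_0),\eta_0)=\frac d{d\phi}\nu_\rho(g_0)\,.
\]
This is the Einstein relation $\sigma_*=D_*\chi$.

\begin{lemma}\label{approx}
Let $\theta'>0$ and let $W\subset(0,1)$ be compact. For $K$ and $n$ large, $|D_*-D|+|\sigma_*-\sigma|\le\theta'$ on $W$ and $\sigma_*\le\sigma+\theta'$ on $(0,1)$.
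\end{lemma}

\begin{proof}
Let $c$ be the rate of (M2) at $x=0$. Then
\[
D_*(\rho)=\frac{\nu_\rho(s_0)}{\Var(\eta_0)}=d_0+\frac{\nu_\rho\big(n^2c\,(\eta_0-\eta_n)^2\big)}{\nu_\rho\big((\eta_0-\eta_n)^2\big)}\,.
\]
We have $n^2c=D(\bar\eta)-d_0+O(1/n)$, where $\bar\eta=(\eta_1+\dots+\eta_{n-1})/nK$. The variable $\bar\eta$ is independent of $(\eta_0,\eta_n)$. It has mean $\rho+O(1/n)$ and variance at most $1/n$. Hence $D_*\to D$ as $n\to\infty$, uniformly in $\rho$ and $K$.

To estimate $\chi$ we use the Laplace method. Let $K\to\infty$ along a sequence, with arbitrary densities $\rho_K$. Let $r_K$ maximize $\phi(\rho_K)r-f(r)$ on $[0,1]$, and assume that $r_K\to r$. The variable $u=(\eta_0-Kr_K)/\sqrt K$ has weights proportional to
\[
\exp\big\{-b_K|u|-\tfrac12f''(r_K)u^2+O(|u|^3/\sqrt K)\big\}\,.
\]
Here $b_K\ge0$, and $b_K=0$ unless $r_K\in\{0,1\}$. Since $\min f''>0$, these weights are dominated by a fixed Gaussian function times $e^{-b_K|u|}$.

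Along a subsequence, $u$ therefore converges together with its first two moments. The limit is either $0$, or a Gaussian variable of variance $1/f''(r)$, or such a variable conditioned on a half line. Conditioning on a half line reduces the variance of a Gaussian. If $r\in(0,1)$, only the second case occurs. Thus $\rho_K\to r$ and $\varlimsup\chi(\rho_K)\le\sigma(r)/D(r)$, with convergence to this value if $r\in(0,1)$. Since $\sigma_*=D_*\chi$, the lemma follows.
\end{proof}

Apply the lemma to the coefficients of Theorem \ref{t1}. By Remark \ref{stable}, the conclusion of that theorem holds for $D_*,\sigma_*$. It remains to prove the first inequality in \eqref{micro}, with $K$ and $n$ now fixed.

\subsection{The time periodic perturbation}

Take a path $(\rho,j)$ with mean current $J$. Mollification in space and time preserves $J$ and changes $I$ arbitrarily little, so we may assume that the path is smooth. Define
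\[
H=\frac{j+D_*(\rho)\partial_x\rho}{2\sigma_*(\rho)}\,,\qquad\Theta=\phi(\rho)\,,\qquad q=2H-\partial_x\Theta=\frac j{\sigma_*(\rho)}\,.
\]
Let $\tilde\bbP_L$ be the law of the chain with the time periodic rates $L^2c\,e^{H(t,\bar x/L)d/L}$, where $\bar x$ is the midpoint of the two sites involved in the move. Let $\mu_t$ be the product measure with chemical potential $\Theta(t,x/L)$ at site $x$. We start the chain from $\mu_0$ conditioned to have $\lfloor KmL\rfloor$ particles, and we call $\pi_t$ its law at time $t$. By the local central limit theorem, the relative entropy $\Ent(\pi_0|\mu_0)$ is $O(\log L)$.

\begin{lemma}\label{hydro}
For every $T$, $\sup_{t\le T}\Ent(\pi_t|\mu_t)=o(L)$.
\end{lemma}

\begin{proof}
We apply the relative entropy method of Yau \cite{Y}, in the form of \cite[Ch.~6]{KL}. It gives $\frac d{dt}\Ent(\pi_t|\mu_t)\le\pi_t(\mathcal F_t)$, with $\mathcal F_t=\mathcal G_t^*1-\partial_t\log\mu_t$. Here $\mathcal G_t^*$ is the adjoint of the generator in $L^2(\mu_t)$. By the reversibility of the rates $c$,
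\[
\mathcal G_t^*1=L^2\sum c\,\big[e^{(\partial_x\Theta-H)d/L}-e^{Hd/L}\big]+O(1)\,,
\]
where the sum runs over all moves and the fields are evaluated at $\bar x/L$. We expand to second order, use \eqref{gradient} and sum by parts. This gives
\[
\mathcal F_t=-\sum_x\big[(\partial_xq)\,g_x+q\,(\partial_x\Theta)\,s_x+(\partial_t\Theta)(\eta_x-K\rho)\big]+O(1)\,.
\]

The law $\tilde\bbP_L$ on $[0,T]$ has entropy $O(L)$ with respect to the stationary process with rates $L^2c$. Moreover, the moves (M1) connect all the configurations of an interval with a given number of particles. So the one block estimate \cite[Ch.~5]{KL} applies. In the time integral of $\pi_t(\mathcal F_t)$ we may replace each local function by its expectation under $\nu_{r_x}$, where $Kr_x$ is the average occupation of the $\ell$ sites around $x$. The error is $o(L)$ as $L\to\infty$ and then $\ell\to\infty$.

The square bracket is then replaced by $K\Psi(t,x/L,r_x)$, where
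\[
\Psi(t,x,r)=(\partial_xq)\,\nu_r(g_0)/K+q\,(\partial_x\Theta)\,\sigma_*(r)+(\partial_t\Theta)(r-\rho)\,.
\]
By the Einstein relation and the continuity equation, at $r=\rho(t,x)$ we have
\[
\Psi=\partial_x\big[q\,\nu_\rho(g_0)/K\big]\,,\qquad\partial_r\Psi=\phi'(\rho)\,(\partial_xj+\partial_t\rho)=0\,.
\]
The first expression has zero integral over $\bbT$. Hence the sum over $x$ is bounded by $C\sum_x(r_x-\rho(t,x/L))^2+O(1)$.

By the H\"older and Hoeffding inequalities there is $c_0>0$ such that, in the same double limit,
\[
\log\mu_t\Big(\exp\Big\{c_0\sum_x(r_x-\rho(t,x/L))^2\Big\}\Big)=o(L)\,.
\]
The entropy inequality now gives $\Ent(\pi_t|\mu_t)\le o(L)+Cc_0^{-1}\int_0^t\Ent(\pi_s|\mu_s)\,ds$. We conclude by Gronwall's lemma.
\end{proof}

By Lemma \ref{hydro}, spatial averages of local functions converge under $\tilde\bbP_L$ to their local equilibrium values along $\rho$. Decompose $J_{L,T}$ into a martingale and a compensator. The martingale has variance $O(1/L)$. The leading term of the compensator vanishes by \eqref{gradient}. Therefore, in $\tilde\bbP_L$-probability,
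\[
J_{L,T}\longrightarrow\frac1T\int_0^T\!\!\int2\sigma_*(\rho)H\,dx\,dt=\frac1T\int_0^T\!\!\int j\,dx\,dt\,.
\]
For $T$ large this limit is within $r/2$ of $J$. So the event $\mathcal A=\{|J_{L,T}-J|<r\}$ satisfies $\tilde\bbP_L(\mathcal A)\to1$.

The entropy of $\tilde\bbP_L$ with respect to $\bbP_L$ on $[0,T]$ is the sum of two terms. The first comes from the initial laws and is at most $CL$, with $C$ independent of $T$. The second is the time integral of the level 2.5 cost of \cite{BCFG}, namely
\[
\int_0^T\pi_t\Big(L^2\sum c\,e^{Ed/2L}\,(ze^z-e^z+1)\Big)dt\,,\qquad z=\Big(H-\frac E2\Big)\frac dL\,.
\]
Divided by $KL$, this converges to $\int_0^T\!\int\sigma_*(H-E/2)^2dx\,dt$, which is $T\,I(\rho,j)+O(1)$. Finally,
\[
\log\bbP_L(\mathcal A)\ge-\frac{\Ent(\tilde\bbP_L|\bbP_L)+\log2}{\tilde\bbP_L(\mathcal A)}\,.
\]
Hence the left hand side of \eqref{micro} is at least $-I(\rho,j)$. Optimizing over the path completes the proof. \qed

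\end{document}
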